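# Planar Brownian motion contains almost straight paths of almost macroscopic size

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** The range of a planar Brownian motion contains paths of diameter $\epsilon^{o(1)}$ whose length, measured at resolution $\epsilon$, is $1+o(1)$ times the distance between their endpoints. Likewise, graph distance in the trace of an $n$-step planar random walk is asymptotic to lattice distance for most pairs of points in some square of side $n^{1/2-o(1)}$. The graph distance between the endpoints of the walk has exponent exactly $1/2$ in the sense of negative moments. Whether the Brownian range contains a single path of Hausdorff dimension 1 is not settled.

## 1 Introduction

Let $B$ be a planar Brownian motion started at the origin, let $R=B[0,1]$, and let $R_\epsilon$ be the Wiener sausage of radius $\epsilon$ about $R$. Let $S$ be simple random walk on $\mathbf Z^2$, and let $d_n$ be distance in the graph formed by the edges crossed in its first $n$ steps.

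How directly can one travel inside these sets? Burdzy [Bu] defined the percolation dimension of $R$ as the infimum of the Hausdorff dimensions of the self-avoiding paths it contains. As a first step toward deciding whether this is 1, Pemantle [Pe] proved that $R$ contains no line segment. The percolation dimension is at most $5/4$, because $R$ contains an $\mathrm{SLE}_2$ curve [Zh, Be]. In the discrete setting, $d_n(S_0,S_n)$ lies between $|S_n|$ and the length of the loop erasure, which have exponents $1/2$ and $5/8$ [Ke]. Neither the dimension nor the exponent is known; see [MP, Shi].

For level sets of the Gaussian free field and for the critical loop soup, Ding and Li [DL] found crossings of nearly linear length, and Ding and Wirth [DW] sharpened their bound. Ding and Li raised the random walk problem as well. They identified the obstacle as the lack of a coupling in which the free field certifies short paths in the trace. One can of course travel directly inside a disk that the walk has covered, but the largest such disk has radius only $n^{1/4+o(1)}$ [DPR].

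The main result of this paper is that direct travel is possible on scales up to $n^{1/2-o(1)}$. This exponent is the largest possible, since the whole trace has diameter $n^{1/2+o(1)}$.

Say that a path is *$\epsilon$-followed* by another if the two can be parametrized so as to stay within distance $\epsilon$. A path that is $\epsilon$-followed by a path in $R$ lies in $R_\epsilon$.

**Theorem 1.1** *Fix $\gamma\in(3/4,1)$ and write $\delta=\exp(-|\log\epsilon|^{1/2})$. Almost surely, for all sufficiently small $\epsilon$, there is a disk $\Delta$ of radius*
$$\rho\ge\exp(-|\log\epsilon|^\gamma)$$
*with the following property. All but a fraction $\delta$ of the pairs $(x,y)\in\Delta^2$ are joined by a polygonal path of length at most $|x-y|+\delta\rho$ that is $\epsilon$-followed by a path in $R$.*

**Theorem 1.2** *Fix $\gamma\in(3/4,1)$ and write $\delta=\exp(-(\log n)^{1/2})$.*

*(i) Almost surely, for all large $n$, there is a square in $\mathbf Z^2$ of side $\rho\ge\sqrt n\exp(-(\log n)^\gamma)$ in which all but a fraction $\delta$ of the pairs of vertices satisfy*
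$$d_n(x,y)\le|x-y|_1+\delta\rho .$$

*(ii) For all large $n$,*
$$\mathbf P[d_n(S_0,S_n)\le\sqrt n]\ge\exp(-(\log n)^\gamma).$$

*(iii) Run the walk on the torus $(\mathbf Z/N\mathbf Z)^2$ for $n=\lceil N^2(\log N)^{2\gamma}\rceil$ steps. For all large $N$ and all vertices $x,y$,*
$$\mathbf P[d_n(x,y)>|x-y|_1+\delta N]\le\delta .$$

The time in (iii) is a vanishing fraction of the cover time, which has order $N^2(\log N)^2$ [DPRZ]. The two theorems determine the following exponents.

**Theorem 1.3** *(i) For $0<\theta<1$, let $N_\theta(\epsilon)$ be the least number of disks of radius $\epsilon$ that cover some self-avoiding path in $R$ of diameter at least $\epsilon^\theta$. There are positive constants $c,C$ such that almost surely, for all small $\epsilon$,*
$$c\,\epsilon^{\theta-1}\le N_\theta(\epsilon)\le C\epsilon^{\theta-1}.$$

*(ii) For every $p\in[-2,0)$,*
$$\big(\mathbf E\,(1+d_n(S_0,S_n))^p\big)^{1/p}=n^{1/2+o(1)} .$$

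*Remarks:*

1\. These results stop short of the percolation dimension problem. Part (i) of Theorem 1.3 gives dimension 1 between any two polynomially separated scales, but the path depends on $\epsilon$ and lies in an unusually often visited region. The original questions correspond to the excluded endpoints $\theta=0$ and $p=0$.

2\. The results do constrain the answer. No tortuosity estimate in the spirit of [AB] can hold for $R$ uniformly over polynomially separated scales. Also, if $d_n(S_0,S_n)$ typically has an exponent greater than $1/2$, then its lower tail is heavier than every power.

Here is the idea, with logarithmic factors ignored. Suppose a disk is visited $k$ times. In subdisks smaller by a factor $e^{-K}$, the square root of the number of visits is $\sqrt k$ plus a free field, with uniform error $K^2/\sqrt k$. This comparison becomes useless at depth $K\approx\sqrt k$, which is where holes first appear.

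Somewhere on a straight line the field drops by order $K$, but there are short paths on which it drops by only $\sqrt K$. We therefore take $k=K^3$, use the comparison only to depth $K$, and start afresh in the small disks along such a path. Each restart costs a fraction $1/K$ of the visits, so we reach depth $K^2=k^{2/3}$. Brownian motion makes $k$ visits to some disk of radius $e^{-\sqrt k}$, and $\sqrt k$ is the $3/4$ power of $k^{2/3}$.

Section 2 contains the restarting and comparison lemmas. Section 3 finds short circuits in the free field. Section 4 iterates and then straightens the resulting paths, and Section 5 proves Theorems 1.1 and 1.2. Routine proofs are in the appendix. We first deduce Theorem 1.3.

**Proof of Theorem 1.3 from Theorems 1.1 and 1.2:** The lower bound in (i) holds for every connected set of diameter at least $\epsilon^\theta$.

For the upper bound, take a polygonal path from Theorem 1.1 with $|x-y|\ge\rho$. Its length is at most $2|x-y|$. Cut it at the first times its projection on the direction $y-x$ has advanced by successive multiples of $2\epsilon^\theta$. There are at least $|x-y|/(4\epsilon^\theta)$ complete pieces, so one has length at most $8\epsilon^\theta$. The path in $R$ that follows this piece has endpoints at least $\epsilon^\theta$ apart, and is covered by $C\epsilon^{\theta-1}$ disks of radius $\epsilon$. It contains a self-avoiding path with the same endpoints.

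For (ii), Theorem 1.2(ii) shows that the expectation is at least $n^{p/2-o(1)}$. It is at most $Cn^{p/2}\log n$, because $d_n(S_0,S_n)\ge|S_n|$ and $\max_x\mathbf P[S_n=x]\le C/n$. $\Box$

## 2 Visits, loads and the free field

Throughout Sections 2 and 4, $K$ is a sufficiently large real number, and
$$\ell=\log K,\qquad A=K^3,\qquad r=e^{-K},\qquad a=\frac{\log A}{\pi}.$$
The letters $c,C$ denote positive absolute constants. An event is *negligible* if its probability is at most $\exp(-cK\ell^2)$. This is eventually smaller than every power of $r$.

Write $D(v,\rho)$ for a closed disk. A *visit* to $D(v,\rho)$ is a Brownian path started uniformly on $\partial D(v,\rho)$ and stopped on $\partial D(v,A\rho)$. Given a finite family of paths with total occupation measure $\mu$, the *load* of a disk is
$$Q(v,\rho)=\frac{\mu(D(v,\rho))}{\rho^2\log A}.$$

Let $G$ be the Green function of Brownian motion in $D(0,A)$. For $|x|\le1$, the average of $G(\cdot,x)$ over the unit circle is $a$. So for one visit to the unit disk, and bounded $f$ supported in that disk, Kac's moment formula gives
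$$\mathbf E\,\mu(f)^j=j!\,a\int f(x_1)G(x_1,x_2)f(x_2)\cdots G(x_{j-1},x_j)f(x_j)\,dx_1\cdots dx_j.\tag{1}$$
In particular, the load that one visit gives to a subdisk $D(v,\rho)$ satisfies
$$\mathbf E\,Q=1,\qquad \mathbf E\,Q^j\le j!\left(\frac{C\log(A/\rho)}{\log A}\right)^{j-1}.\tag{2}$$

The *passages* of a path through $D(v,\rho)$ are its successive pieces from a hit of $D(v,\rho)$ to the next hit of $\partial D(v,A\rho)$. They are counted from the first time the path is at distance at least $A\rho$ from $v$. A passage differs from a visit only in the law of its starting point. The next two lemmas hold in the plane, and also on the unit torus when $A\rho<1/2$.

**Lemma 2.1** *Start a Brownian motion at distance at least $A\rho$ from $v$, and kill it on a closed set disjoint from $D(v,A\rho)$. Let $p$ be the probability that it reaches $D(v,\rho)$. Then the subprobability law of its first passage is at least $p(1-q)$ times the law of a visit, where $q=C\ell/A$.*

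The proof is in the appendix.

**Lemma 2.2** *Let $V$ be a finite set for which the disks $D(v,A\rho)$, $v\in V$, are disjoint. Run finitely many independent Brownian paths one after another, each started outside these disks and killed on a closed set disjoint from them.*

*On an enlarged probability space there are independent paths $\{\omega_{v,i}:v\in V,\ i\ge1\}$, where $\omega_{v,i}$ is a visit to $D(v,\rho)$, with the following properties. For each $v$ and each integer $k\le K^3$, outside a negligible event:*

*(a) if there are at least $\lceil k+K^2\rceil$ passages through $D(v,\rho)$, then $\omega_{v,1},\dots,\omega_{v,k}$ are distinct passages among the first $\lceil k+K^2\rceil$;*

*(b) if $Q(v,\rho)\ge k+K^2\ell$, then there are at least $\lceil k+K^2\rceil$ passages through $D(v,\rho)$.*

**Proof:** Sample the $\omega_{v,i}$ first. For each $v$, also sample an independent sequence of coins showing heads with probability $1-q$.

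Build the Brownian paths as follows. At the start of a path or the end of a passage, sample which disk $D(v,\rho)$ is hit next, or whether the path is killed first. If a disk is hit, read its next coin. On heads, use the first unused $\omega_{v,i}$ as the next passage. On tails, sample the passage from the residual law, which exists by Lemma 2.1. Fill in the connecting piece from its conditional law given its endpoint. The resulting paths have the correct distribution.

For (a) to fail, at least $K^2$ of at most $2K^3$ coins must show tails. The expected number is $O(\ell)$, so this is negligible.

By the strong Markov property and rotation invariance, the loads that successive passages give to $D(v,\rho)$ are i.i.d.; extend the sequence independently if it ends. By scaling and (2), they have mean 1 and uniformly exponential tails. If (b) fails, the sum of the first $\lceil k+K^2\rceil$ of them exceeds its mean by $K^2\ell/2$. This is negligible by Bernstein's inequality. $\Box$

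The $\omega_{v,i}$ are not independent of the loads, and we never use them as if they were. Using regular conditional distributions, several couplings involving the same Brownian paths may be realized on one space.

Let $\Phi$ be the free field with covariance $G$, and let $:\!\Phi^2\!:$ be its Wick square. The next lemma is a form of the generalized Ray–Knight theorem [EKMRS, Sz]. It is verified in the present normalization in the appendix.

**Lemma 2.3** *Let $\mu$ be the occupation measure of a Poisson$(\lambda)$ number of independent visits to the unit disk. Let $\Phi'$ be a copy of $\Phi$ independent of $\mu$. Jointly for finitely many bounded functions $f$ supported in the unit disk,*
$$\mu(f)+\tfrac12:\!\Phi'^2\!:(f)\ \overset{d}{=}\ a\lambda\int f+\sqrt{2a\lambda}\,\Phi(f)+\tfrac12:\!\Phi^2\!:(f).$$

We use a fine lattice of mesh $s$ and a coarse lattice of mesh $\sigma$. Set
$$s=r/3,\qquad J=\lceil K^7\rceil,\qquad \sigma=Js,\qquad M=\lfloor1/\sigma\rfloor .$$
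A *site* is a point of $s\mathbf Z^2\cap D(0,1/2)$. Let $\eta$ be the discrete free field on $\{-M,\dots,M\}^2$ with zero boundary values. Its covariance is normalized to be $g/2$, where $g$ is the Green function of simple random walk killed on the boundary.

**Lemma 2.4** *Let $K^3/8\le k\le K^3$. Then $k$ independent visits to the unit disk can be coupled with $\eta$ so that the following holds except with probability $r^{20}$. Whenever $v$ is a site, $|v-\sigma w|\le3\sigma$ and $\eta(w)\ge-\sqrt K\,\ell$, we have*
$$Q(v,r)\ge k-K^2\ell .$$

**Proof:** Put $\lambda=k-K^2\ell/2$. The event that a Poisson$(\lambda)$ variable exceeds $k$ is negligible, so it suffices to bound the loads of a Poisson$(\lambda)$ number of visits.

Let $f_v$ be the uniform probability density on $D(v,r)$, so that $Q(v,r)=\mu(f_v)/a$. Couple the two sides of Lemma 2.3 to be equal for all the $f_v$.

The Wick squares tested against $f_v$ have variance $2\iint G^2f_vf_v\le CK^2$. A variable $X$ in the second Wiener chaos satisfies $\mathbf P[|X|>t\|X\|_2]\le Ce^{-ct}$ [Ja, Theorem 6.7]. There are $O(r^{-2})$ sites, so all these Wick squares are at most $CK^2$ in absolute value, except with probability $r^{21}$. In that case
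$$Q(v,r)\ge\lambda+\sqrt{2\lambda/a}\;\Phi(f_v)-CK^2\quad\text{for every site }v.\tag{3}$$

Triangulate $[-\sigma M,\sigma M]^2$ by adding parallel diagonals to the squares of $\sigma\mathbf Z^2$. Let $\tilde\eta$ be the Dirichlet projection of $\Phi$ onto the continuous functions that are affine on each triangle and vanish outside the square. Then $\tilde\eta$ is independent of $\Phi-\tilde\eta$, and $\eta(w):=\tilde\eta(\sigma w)$ is the discrete free field [She, Section 4.3].

We compare the two fields as in [An]. Suppose $|v-\sigma w|\le3\sigma$. Then $\tilde\eta(f_v)$ is an average of values of $\eta$ at bounded distance from $w$. Hence it has variance $\pi^{-1}\log M+O(1)$, and $\tilde\eta(f_v)-\eta(w)$ has bounded variance. By independence,
$$\mathrm{Var}\,(\Phi-\tilde\eta)(f_v)=\pi^{-1}\log(A/r)-\pi^{-1}\log M+O(1)=O(\ell).$$
Therefore $|\Phi(f_v)-\eta(w)|\le\sqrt K\,\ell$ for all such pairs, except with probability $Cr^{-2}e^{-cK\ell}$.

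If also $\eta(w)\ge-\sqrt K\,\ell$, then (3) gives $Q(v,r)\ge\lambda-CK^2\sqrt\ell\ge k-K^2\ell$. $\Box$

## 3 Short circuits in the free field

The argument in this section adapts the exploration method of [DL, DW]. Those papers cross an annulus from inside to outside. Here we need to go around it, with a very small probability of failure.

**Proposition 3.1** *Let $M$ be large and $\kappa=\log M$. Except with probability $M^{-20}$, there is a closed lattice path in $\{0.28M\le|w|\le0.47M\}$ that winds around the origin, has at most $\kappa^4M$ steps, and on which $\eta\ge-\sqrt\kappa\log\kappa$.*

**Proof:** Put $b=\sqrt\kappa\log\kappa$. Call a vertex open if $\eta\ge-b$ there, and closed otherwise. Let $\Pi$ be the set of vertices in
$$[-0.34M,\,0.34M]\times[0.28M,\,0.32M].$$
It suffices to find, except with probability $M^{-21}$, an open path in $\Pi$ of at most $C\kappa^3M$ steps from the left side to abscissa at least $0.33M-1$. Indeed, such paths in the four rotations of $\Pi$ meet at the corners and contain the required closed path.

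*The exploration.* Let $I_0$ be the left side of $\Pi$, and let $U_0$ be its set of open vertices. Obtain $I_{t+1}$ by adding to $I_t$ all neighbors of $U_t$ in $\Pi$. Let $U_{t+1}$ be the set of open vertices of $I_{t+1}\setminus I_t$.

Each $I_t$ is connected, the sets $U_t$ are disjoint, and every vertex of $U_t$ is joined to the left side by an open path of $t$ steps. Let $T\le\infty$ be the first time $I_t$ reaches abscissa at least $0.33M$. We must show that $T\le C\kappa^3M$.

Put $h=\lfloor M/\kappa^3\rfloor$. Mark vertices at spacing $h$ along the middle row of $\Pi$, beginning at its right end. There are at most $\kappa^3$ marks. For a mark $z$, let $\nu_z$ be uniform on the vertices within sup-distance $h$ of $z$. Let $H_t^z(w)$ be the probability that the killed walk, started from $\nu_z$, first hits $I_t$ at $w$.

The event $\{I_t=I\}$ is determined by the values of $\eta$ on $I$. By the Markov property of $\eta$,
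$$X_t^z:=\sum_{w\in I_t}H_t^z(w)\eta(w)$$
is therefore the conditional expectation of $\nu_z(\eta)$ given the exploration up to time $t$. The Gaussian variable $\nu_z(\eta)$ has variance $O(\log\kappa)$. Doob's inequality, applied to an exponential of $X^z$, gives
$$\mathbf P[\inf_tX_t^z<-b/2]\le\exp(-c\kappa\log\kappa).$$
So except with probability $M^{-21}$,
$$X_t^z\ge-b/2\ \text{ for all }z,t,\qquad\text{and}\qquad\max|\eta|\le C\kappa.\tag{4}$$
Assume (4) from now on.

*The set $U_t$ carries harmonic measure.* Fix $t<T$. Let $z=z(t)$ be the rightmost mark within distance $10h$ of $I_t$. It is not the rightmost of all the marks, so its distance from $I_t$ exceeds $9h$. In particular $\nu_z$ is supported in $\Pi\setminus I_t$.

The set $I_t$ is connected and has diameter at least $M/30$. By the discrete Beurling estimate [LL, Theorem 6.8.1], a walk from $\nu_z$ hits $I_t$ before moving a distance $M/400$, except with probability $C(h/M)^{1/2}\le1/\kappa$.

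Such a walk stays in $\Pi$ until it hits $I_t$, so the vertex it hits has a neighbor in $\Pi\setminus I_t$. That vertex is either closed or in $U_t$. Writing $\theta=H_t^z(U_t)+1/\kappa$, we see that the closed vertices have $H^z_t$-mass at least $1-\theta$. By (4),
$$-b/2\le X_t^z\le-b(1-\theta)+C\kappa\theta .$$
This forces $\theta\ge2/\kappa$. Thus
$$H_t^{z(t)}(U_t)\ge1/\kappa\qquad(t<T).\tag{5}$$

*A sum of squares.* Let $g_t$ be the Green function with additional killing on $I_t$, and put $g_{-1}=g$ and $I_{-1}=\emptyset$. Decomposing at the first hit of $I_t$ and using symmetry gives, for every mark $z$,
$$\langle\nu_z,(g_{t-1}-g_t)\nu_z\rangle=\sum_{w,w'\in I_t\setminus I_{t-1}}H_t^z(w)\,g_{t-1}(w,w')\,H_t^z(w').$$
The matrix $g_{t-1}$ is $(1-P)^{-1}$ for a symmetric substochastic matrix $P$, so its eigenvalues are at least $1/2$. Summing over $t$, we get
$$\sum_t\sum_{w\in U_t}H_t^z(w)^2\le2\langle\nu_z,g\nu_z\rangle\le C\kappa.\tag{6}$$

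Finally, apply (5), then Cauchy–Schwarz, and then (6) summed over the marks:
$$\frac T\kappa\le\sum_{t<T}\sum_{w\in U_t}H_t^{z(t)}(w)\le|\Pi|^{1/2}(C\kappa^4)^{1/2}\le C\kappa^2M .\qquad\Box$$

## 4 Iterating and straightening

Given a family of paths, call a point $x$ *$\epsilon$-thick* if
$$\mu(D(x,2\epsilon))\ge K^3\epsilon^2 .$$
Thickness is preserved when paths are added, and it is compatible with Brownian scaling.

A *circuit* of $D(v,\rho)$ is a closed polygonal path in $\{\rho/4<|z-v|<\rho/2\}$ with nonzero winding number about $v$. We will use the following fact:
$$\text{if }|v-v'|=\rho/3,\text{ then any circuits of }D(v,\rho)\text{ and }D(v',\rho)\text{ meet.}\tag{7}$$
To see this, note that the second circuit crosses the ray from $v'$ through $v$ at distance less than $\rho/4$ from $v$. It crosses the opposite ray at distance more than $\rho/2$ from $v$. The first circuit separates these two points. The argument applies equally to closed curves that are not polygonal.

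**Proposition 4.1** *For an integer $0\le j\le K/\ell^2$, put $k_j=\lceil K^3/8+3jK^2\ell\rceil$. Take $k_j$ independent visits to the unit disk. Except with probability $r^{10}$, the unit disk has a circuit of $r^j$-thick points with length at most $K^{5(j+1)}$.*

**Proof:** Note that $k_j\le K^3/4$. When $j=0$, the load of the unit disk is at least $k_0/2$ outside a negligible event, by (2) and Bernstein's inequality. Every point of the unit disk is then 1-thick, and the boundary of $[-0.3,0.3]^2$ is a suitable circuit.

Assume the result for $j$, and take $k_{j+1}$ visits. Divide the sites into congruence classes modulo $\lceil7A\rceil s\mathbf Z^2$. There are at most $64K^6$ classes, and within each class the disks $D(v,Ar)$ are disjoint. Apply Lemma 2.2 to each class, with $\rho=r$.

Call a site $v$ *bad* unless the visits $\omega_{v,1},\dots,\omega_{v,k_j}$ by themselves produce a circuit of $D(v,r)$ that consists of $r^{j+1}$-thick points and has length at most $rK^{5(j+1)}$. By induction and scaling, each site is bad with probability at most $r^{10}$. These events are independent within each class. Hence the probability that some class contains two bad sites is at most
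$$Cr^{-4}r^{20}=Cr^{16}.$$

Discard this event. Discard also the exceptional events of Lemma 2.2 at all sites, with $k=k_j$, and those of Lemma 2.4 and Proposition 3.1. Since $r^{-0.9}\le M\le r^{-1}$, the total probability discarded is less than $r^{10}$.

There are now at most $64K^6$ bad sites. For $0\le i<J$, consider the grid of sites $(i_1s,i_2s)$ for which $i_1\equiv i$ or $i_2\equiv i$ modulo $J$. Each site lies in at most two of these grids, and $J>128K^6$. So for some $i$ the grid contains no bad site.

Take the closed path from Proposition 3.1, scale it by $\sigma$, and translate it by $(is,is)$. Viewed on the fine lattice, it is a closed path in that grid with at most
$$JK^4M\le3K^4/r$$
steps. Each of its sites $v$ is within $3\sigma$ of a point $\sigma w$ with $\eta(w)\ge-\sqrt K\,\ell$. Lemma 2.4 gives
$$Q(v,r)\ge k_{j+1}-K^2\ell\ge k_j+K^2\ell .$$
By Lemma 2.2, the visits $\omega_{v,1},\dots,\omega_{v,k_j}$ are distinct passages of the original paths. As $v$ is not bad, it has a circuit whose points are $r^{j+1}$-thick for the original paths.

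By (7), the circuits at consecutive sites meet. Travel along them from one intersection to the next. This gives a closed polygonal path that $r$-follows the lattice path, and which is therefore a circuit of the unit disk. Its length is at most
$$\frac{3K^4}{r}\cdot rK^{5(j+1)}\le K^{5(j+2)}.\qquad\Box$$

These circuits are longer than we want, but their failure probability is much smaller than the reciprocal of their length. We can therefore afford to use them as occasional detours from a straight line.

Say that $x$ and $y$ are *$(\epsilon,t)$-linked* if they are joined by a polygonal path of $\epsilon$-thick points that consists of non-overlapping parts of the segment $[x,y]$, together with other pieces of total length at most $t$.

**Proposition 4.2** *Let $1\le m\le K/\ell^2$ be an integer, and take $\lfloor K^3\rfloor$ independent visits to the unit disk. Any given $x,y\in D(0,1/2)$ are $(r^m,r)$-linked except with probability $r^5$.*

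**Proof:** In this proof, thick means $r^m$-thick. For $1\le i\le m$, let $V_i$ consist of points spaced $r^i/10$ apart along $[x,y]$, beginning at $x$. Call $v\in V_i$ *good* if $Q(v,r^i)\ge K^3/2$ and $D(v,r^i)$ has a circuit of thick points with length at most $r^{i-1}$. We claim that
$$\mathbf P[v\text{ is not good}]\le2r^{10}.\tag{8}$$

By (2), the load is a sum of $\lfloor K^3\rfloor$ independent nonnegative variables of mean 1 and second moment at most $CK^2/\ell^2$. A sum of $k$ independent copies of a variable $X\ge0$ falls below its mean by $t$ with probability at most $\exp(-t^2/(2k\mathbf EX^2))$. So the event $Q(v,r^i)<K^3/2$ is negligible. Now apply Lemma 2.2 to the single disk $D(v,r^i)$, and apply Proposition 4.1 with $j=m-i$ to the resulting visits. Since $K^{5m}\le r^{-1}$, this proves (8).

For $i<m$, say that $v\in V_i$ is *used* if it is good and some point of $V_{i+1}$ within distance $r^i$ is not good. By (8), this has probability at most $Cr^9$. Choose a circuit as above for each used point. The expected total length of these circuits is at most
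$$\sum_{i<m}Cr^{-i}\cdot r^9\cdot r^{i-1}\le Cmr^8 .$$
Markov's inequality and a union bound show that, except with probability $r^5$:

* every point of $V_1$ is good;
* the used circuits have total length at most $r$;
* for each $i$, no used point of $V_i$ is within $r^i$ of $x$ or $y$.

Assume these three statements. Suppose $z\in[x,y]$ is not thick, and let $v_i$ be a nearest point of $V_i$ to $z$. Then $v_1$ is good. The point $v_m$ is not good, since otherwise its load would make $z$ thick. So for some $i$ the point $v_i$ is good and $v_{i+1}$ is not. That point $v_i$ is used, and its circuit has nonzero winding number about $z$ and zero winding number about $x$ and $y$.

Now travel from $x$ toward $y$ along the segment. On meeting a component of the union of the used circuits, take a simple path in that component to its last point on $[x,y]$, and resume along the segment. Each component is entered at most once, so the detours have total length at most $r$. They consist of thick points.

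Suppose this route contained a point $z\in[x,y]$ that is not thick. Some used circuit separates $z$ from both $x$ and $y$. The route must have met this circuit before reaching $z$, so $z$ comes after the last point of its component on the segment. But the circuit also meets $[z,y]$, a contradiction. $\Box$

## 5 Proof of the main theorems

The following routine lemma converts thickness into connectivity. It is proved in the appendix.

**Lemma 5.1** *(a) Let $\mu$ be the occupation measure of $B[0,1]$, and let $\epsilon$ be small. Except with probability $\epsilon$, every polygonal path whose points all satisfy $\mu(D(x,2\epsilon))\ge|\log\epsilon|^{3/2}\epsilon^2$ is $10\epsilon$-followed by a path in $R$.*

*(b) Let $n$ be large and $h=(\log n)^2$. The walk $S$ can be coupled with a Brownian motion $W$ so that the following hold except with probability $1/n$. First, $|W_t-S_{\lfloor2t\rfloor}|\le h$ for $t\le n/2$. Second, whenever $W$ spends time at least $(\log n)^{3/2}h^2$ in $D(x,2h)$ by time $n/2$, the walk crosses every edge within distance $2h$ of $x$ by step $n$. The same holds on a torus of side $N$ when $N^2\le n\le N^3$.*

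We also need a rule for following a polygonal path $\Gamma$ on a square lattice. Start at a vertex nearest to the beginning of $\Gamma$. Whenever a coordinate of $\Gamma$ differs from that of the current vertex by one mesh unit, step in that direction. The resulting lattice path stays within two mesh units of $\Gamma$. Its length exceeds the $|\cdot|_1$-length of $\Gamma$ by at most one mesh unit.

Fix $\gamma'\in(3/4,\gamma)$, and choose $\beta\in(1/3,1/2)$ with $3(1-\beta)<2\gamma'$. For large real $L$, set
$$m=\lfloor L^\beta\rfloor,\qquad K=L/m,\qquad\rho_L=\exp(-L^{\gamma'}),\qquad\epsilon_L=\rho_Le^{-L}.$$
Then $r^m=e^{-L}$ and $m\le K/\ell^2$. Moreover,
$$K/\sqrt L\to\infty,\qquad K^3\ell^2=o(L^{2\gamma'}).\tag{9}$$
The first relation ensures that thick points satisfy the occupation bounds of Lemma 5.1 in each application below.

**Proposition 5.2** *Use the path $B[0,1]$ to define thickness, and let linked mean $(\epsilon_L,r\rho_L)$-linked. For large $L$:*

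*(a) except with probability $2\rho_L^{1/2}$, there is a disk of radius $\rho_L/2$ in which all but a fraction $r$ of the pairs of points are linked;*

*(b) with probability at least $\rho_L^3$, we have $|B_1|\le\rho_L/2$ and the points $B_0,B_1$ are linked.*

**Proof:** We use independent trials, as Erdős and Taylor [ET] did to find frequently visited points. Write $\rho=\rho_L$ and $k=\lfloor K^3\rfloor$. A trial begins at the current position $v$ and ends on leaving $D(v,\rho^{1/2})$. It *succeeds* if it contains at least $k$ passages through $D(v,\rho)$, and the first $k$ of them by themselves link

* all but a fraction $r$ of the pairs in $D(v,\rho/2)$, and
* the center $v$ to at least half the area of $D(v,\rho/2)$.

For $k$ independent visits, these two properties hold with probability at least $1/2$. This follows from Proposition 4.2, Fubini's theorem and Markov's inequality.

From $\partial D(v,A\rho)$, the probability of reaching $D(v,\rho)$ before the trial ends is $p=1-2\log A/L^{\gamma'}$. By Lemma 2.1 and the strong Markov property, the subprobability law of the first $k$ passages is at least $(p(1-q))^k$ times the law of $k$ independent visits. By (9), a trial therefore succeeds with probability at least
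$$\tfrac12\exp(-CK^3\ell/L^{\gamma'}-C\ell)\ge\rho^{1/4}.$$

Successive trials are independent and have mean duration $\rho/2$. So the first $\lceil\rho^{-1/2}\rceil$ trials finish by time 1 except with probability $\rho^{1/2}$. They all fail with probability at most $\exp(-\rho^{-1/4})$. This proves (a).

With probability at least $\rho^{1/4}-\rho$, the first trial succeeds and finishes by time $1/2$. Given such a trial, $B_1$ falls in the part of $D(0,\rho/2)$ that is linked to the origin with probability at least $c\rho^2$. This proves (b). $\Box$

**Proof of Theorem 1.1:** By Borel–Cantelli, the conclusions of Proposition 5.2(a) and of Lemma 5.1(a), the latter at scale $\epsilon_L$, hold for all large integers $L$.

Given $\epsilon$, take the least integer $L$ with $10\epsilon_L\le\epsilon$. Then $L\sim|\log\epsilon|$. Hence $\rho_L/2\ge\exp(-|\log\epsilon|^\gamma)$, and $2r\le\delta$ by (9). In the disk of Proposition 5.2(a), each linked pair is joined by a polygonal path of length at most $|x-y|+r\rho_L$. By Lemma 5.1(a), this path is $\epsilon$-followed by a path in $R$. $\Box$

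**Proof of Theorem 1.2:** Use the coupling of Lemma 5.1(b), and set $B_t=W_{nt/2}/\sqrt{n/2}$. Choose $L$ so that $\epsilon_L\sqrt{n/2}=h$. Then $L\sim\frac12\log n$. In lattice units, the walk has crossed every edge within $2h$ of a thick point.

Put $\rho'=\rho_L\sqrt{n/2}$. Suppose the vertices $x,y$ are within distance $h$ of the two points of a linked pair. Following the link on the lattice gives
$$d_n(x,y)\le|x-y|_1+Cr\rho'+Ch.\tag{10}$$

For (i), take a lattice square of side $\lfloor\rho'/2\rfloor$ whose unit cells lie in the rescaled disk of Proposition 5.2(a). For all but a fraction $Cr$ of its pairs of vertices, the two cells contain a linked pair, and so (10) holds. The failure probabilities are summable along $n=2^i$. Since $d_n$ decreases with $n$, the square found at time $2^i$ serves until time $2^{i+1}$. The stated bounds follow from (9) and $\gamma'<\gamma$.

For (ii), combine (10) with Proposition 5.2(b). With probability at least $\rho_L^3-1/n$, we have $d_n(S_0,S_n)\le C\rho'\le\sqrt n$. This probability exceeds $\exp(-(\log n)^\gamma)$ for large $n$.

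For (iii), rescale $W$ to the unit torus, where it runs for time at least $\frac12(\log N)^{2\gamma}$. This time put
$$\rho=(\log N)^{-3},\qquad L=\log(\rho N/h)\sim\log N,$$
and define $m$ and $K$ from $L$ as before. Then $A\rho<1/2$.

Fix a point $v$. From any starting point, the mean time to complete a passage through $D(v,\rho)$ is $O(\ell)$. By the Markov property, this time has exponential tails on that scale. Outside a negligible event, $2K^3$ passages are therefore completed by time $K^3\ell^2$, which by (9) is less than the available time.

By Lemma 2.2(a) and Proposition 4.2, any given pair in $D(v,\rho/2)$ is $(h/N,r\rho)$-linked except with probability $2r^5$. Divide a shortest segment from $x/N$ to $y/N$ into at most $2/\rho$ pieces of length at most $\rho$, and concatenate their links. Following the result on the lattice gives
$$d_n(x,y)\le|x-y|_1+CrN+C,$$
except with probability $4r^5/\rho+1/n$. By (9), this proves (iii). $\Box$

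## 6 Appendix: proofs of routine lemmas

**Proof of Lemma 2.1:** Scale so that $v=0$ and $\rho=1$. Decompose the path into successive attempts that begin on $|z|=A/2$ and end on $|z|\in\{1,A\}$. The hitting measure on the unit circle is then a sum of mixtures of the hitting measures of single attempts.

By separation of variables, the density for one attempt, relative to the uniform probability measure, is
$$\frac{\log2}{\log A}+2\sum_{j\ge1}\frac{2^j-2^{-j}}{A^j-A^{-j}}\cos j\theta=\frac{\log2}{\log A}\left(1+O\Big(\frac{\log A}A\Big)\right).$$
Here $\theta$ is measured from the starting direction. The lemma follows from the strong Markov property at the hitting time. $\Box$

**Proof of Lemma 2.3:** Both sides are linear in $f$, so it suffices to compare their exponential moments when $\|f\|_\infty$ is small. Let $F$ denote multiplication by $f$, and put $G_f=\sum_{j\ge0}G(FG)^j$. By (1) and the exponential formula for Poisson processes,
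$$\log\mathbf Ee^{\mu(f)}=a\lambda\left(\int f+\langle f,G_ff\rangle\right).$$
When the law of $\Phi$ is weighted by $\exp(\frac12:\!\Phi^2\!:(f))$ and normalized, $\Phi$ becomes a centered Gaussian field with covariance $G_f$. Hence
$$\mathbf E\exp\left(\sqrt{2a\lambda}\,\Phi(f)+\tfrac12:\!\Phi^2\!:(f)\right)=e^{a\lambda\langle f,G_ff\rangle}\,\mathbf E\exp\left(\tfrac12:\!\Phi^2\!:(f)\right).$$
The two exponential moments therefore agree. $\Box$

**Proof of Lemma 5.1:** (a) Fix $w\in\epsilon\mathbf Z^2$. Consider the successive pieces of $B[0,\infty)$ from a hit of $D(w,4\epsilon)$ to the next exit from $D(w,5\epsilon)$. Given the past, the duration of each piece has exponential tails on the scale $\epsilon^2$. With conditional probability at least $c$, the piece contains a closed curve in $\{3\epsilon/4<|z-w|<3\epsilon/2\}$ that winds around $w$.

Let $k=\lfloor c_1|\log\epsilon|^{3/2}\rfloor$, where $c_1$ is a small constant. Except with probability $e^{-ck}$, the first $k$ pieces have total duration less than $|\log\epsilon|^{3/2}\epsilon^2$, and one of them contains such a curve. So except with probability $\epsilon$, this holds for all $|w|\le2/\epsilon$, and also $R\subseteq D(0,1/\epsilon)$.

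Follow the given polygonal path on $\epsilon\mathbf Z^2$. Every vertex $w$ used satisfies $\mu(D(w,4\epsilon))\ge|\log\epsilon|^{3/2}\epsilon^2$. Its first $k$ pieces were therefore completed by time 1, and its closed curve lies in $R$. By (7), the curves at consecutive vertices meet. Traveling along them gives the required path.

(b) The two diagonal coordinates of $S$ are independent one-dimensional simple random walks. The Komlós–Major–Tusnády theorem [KMT] couples each with a Brownian motion so that the maximal error over $n$ steps exceeds $C\log n+t$ with probability at most $Ce^{-ct}$. Together with a bound on the oscillation of $W$ over intervals of length $1/2$, this gives the first assertion except with probability $n^{-2}$.

Fix an edge with endpoint $w$. Consider the successive pieces of the walk from a hit of $D(w,6h)$ to the next exit from $D(w,12h)$. Given the past, the duration of each has exponential tails on the scale $h^2$, and each crosses the edge with probability at least $c/\log h$.

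As in (a), the probability that by step $n$ the walk spends $(\log n)^{3/2}h^2$ steps in $D(w,6h)$ without crossing the edge is at most
$$\exp\big(-c(\log n)^{3/2}/\log h\big).$$
Sum this over the $O(n^2)$ relevant edges. If $W$ spends the stated time in $D(x,2h)$, then the walk spends at least that many steps in $D(x,3h)$. This disk lies in $D(w,6h)$ for every edge within $2h$ of $x$, which proves the second assertion.

On the torus, project the coupling and use the same argument. $\Box$
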